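\documentclass[10pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\mm}{\mathfrak m}
\newcommand{\sat}{^{\mathrm{sat}}}
\newcommand{\lex}{^{\mathrm{lex}}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Gin}{Gin}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}
\title{Rigidity of local cohomology modules: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of E. Sbarra and F. Strazzanti states that, if the $i$th local cohomology modules of $R/\Gin(I)$ and $R/I\lex$ have the same Hilbert function, then so do the $k$th local cohomology modules of $R/I$ and $R/I\lex$ for all $k\geq i$. We show that this is false when $k=i\geq 2$, and we give a short proof, in any characteristic, for every other pair $k\geq i$. The local cohomology counterpart of the rigidity theorem of Conca, Herzog and Hibi follows with no exception.
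\end{abstract}

\maketitle

\section*{Introduction}
A homogeneous ideal $I$ of $R=K[X_1,\dots,X_n]$ shares its Hilbert function with its reverse lexicographic generic initial ideal $\Gin(I)$ and with its lex-ideal $I\lex$. In characteristic zero, A. Conca, J. Herzog and T. Hibi \cite[Cor. 2.7]{CoHeHi} showed that once the $i$th Betti numbers of $I$ and $I\lex$ agree, all the later ones agree too.

There is a parallel theory for the Hilbert functions $h^k(-)$ of local cohomology modules. By \cite[Thm. 2.4 and 5.4]{Sb1}, in every degree one has
\begin{equation}\tag{$*$}\label{bounds}
h^k(R/I)\leq h^k(R/\Gin(I))\leq h^k(R/I\lex).
\end{equation}
The ideals with equality on the left for all $k$ are the sequentially Cohen-Macaulay ones \cite{HeSb}. In \cite{Sb2}, E. Sbarra proved that $h^0(R/I)=h^0(R/I\lex)$ forces equality everywhere, and he asked whether $h^i(R/I)=h^i(R/I\lex)$ forces equality for all $k\geq i$. The main theorem of Sbarra and F. Strazzanti \cite[Thm. 4.4]{SbSt} is the stronger assertion that, for $k\geq i\geq0$,
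\begin{equation}\tag{$**$}\label{claim}
h^i(R/\Gin(I))=h^i(R/I\lex)\quad\Longrightarrow\quad h^k(R/I)=h^k(R/I\lex).
\end{equation}

This assertion cannot be proved as stated: the ideal of two skew lines in $\mathbb P^3$ is a counterexample with $k=i=2$. We prove instead the following sharp statement.

\smallskip
\begin{center}
{\it Given $k\geq i\geq 0$, the implication \eqref{claim} holds for all $R$ and $I$ if and only if $k>i$ or $i\leq 1$.}
\end{center}
\smallskip

\noindent
This is enough to answer Sbarra's question affirmatively for every $i$. A gap in a lemma of \cite{SbSt} was already pointed out in \cite{CDSS}, see Remark \ref{gap}, but we know of no earlier counterexample to \eqref{claim}.

From \cite{SbSt} we keep the idea of saturating and cutting by generic hyperplanes until the Hilbert function is that of a saturated lex-ideal. The argument there also relies on consecutive cancellations (hence on Pardue's polarization technique), on the main theorems of \cite{HeSb} and \cite{Sb2}, and on a theory of partially sequentially Cohen-Macaulay modules. We need none of these. We use a single induction, which carries along the fact that the duals of the local cohomology modules have positive depth. Its only inputs are Macaulay's theorem, local duality and textbook properties of generic initial ideals. Two of its steps adapt ideas from \cite{MuHi} and \cite{CaDS}; they are credited, and proved, where they occur.

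The first section fixes the notation and collects the standard facts we need. Section 2 contains the counterexample. In Section 3 we treat the ideals with the Hilbert function of a saturated lex-ideal. In the last section we prove the corrected statement, Theorem \ref{main}, and deduce the rigidity property, Corollary \ref{rigid}.

\section{Preliminaries}

Extending the field changes no Hilbert function, so we take $K$ infinite, of any characteristic. Ideals are homogeneous, and the unit ideal is allowed. We set $\mm=(X_1,\dots,X_n)$ and $I\sat=I:\mm^\infty$. We write $R'=K[X_1,\dots,X_{n-1}]$, and $I'$ for the image of $I$ in $R'$ under $X_n\mapsto0$.

For a finitely generated graded module $M$, let $h^k(M)_j=\dim_K H^k_\mm(M)_j$, which is zero for $j\gg0$. An equality $h^k(M)=h^k(N)$ is meant in all degrees. Let $D^k(M)$ be the graded $K$-dual of $H^k_\mm(M)$. By local duality \cite[Thm. 3.6.19]{BrHe}, $D^k(M)\cong\Ext^{n-k}_R(M,R(-n))$, so it is finitely generated. If a linear form $x$ kills $M$, these modules may be computed over $R$ or over $R/(x)$. The zero module has infinite depth, so that $\depth M>0$ means $H^0_\mm(M)=0$. Recall that $H^0_\mm(R/I)=I\sat/I$ and $H^k_\mm(R/I)\cong H^k_\mm(R/I\sat)$ for $k\geq1$.

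\subsection{Lex-ideals}
A {\it lex-ideal} is an ideal spanned in each degree by an initial segment of monomials in the lexicographic order, with $X_1>\dots>X_n$. Macaulay's theorem \cite[Thm. 6.3.1]{HeHi} says that exactly one lex-ideal $I\lex$ has the Hilbert function of $I$.

If $L$ is a lex-ideal, so are $L'$ and $L:u$ for any monomial $u$. Moreover $uX_n^d\in L$ implies $u\mm^d\subseteq L$. Hence $L\sat=L:X_n^\infty$ is a lex-ideal and $X_n$ is regular on $R/L\sat$. If $J$ is any ideal with the same Hilbert polynomial as $L$, then
\begin{equation}\label{macaulay}
\dim_K (J\sat)_j\leq \dim_K (L\sat)_j\quad\text{for all } j.
\end{equation}
Indeed, the lex-ideals $(J\sat)\lex$ and $L$ coincide in large degrees, so $(J\sat)\lex\subseteq L\sat$.

\subsection{Generic coordinates}
Initial ideals are taken in the reverse lexicographic order, for which $\ini(I')=\ini(I)'$ and $\ini(I:X_n)=\ini(I):X_n$, see \cite[Prop. 15.12]{Ei}. There is a non-empty open set $U\subseteq\GL_n(K)$ such that $\ini(gI)=\Gin(I)$ for all $g\in U$, see \cite[Thm. 15.18]{Ei}. The next lemma is standard, cf. \cite[Cor. 2.15]{Gr}.

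\begin{lemma}\label{generic}
Let $I$ be saturated. After applying a linear change of coordinates to $I$, we have:

\smallskip
{\bf 1}. $X_n$ lies in no associated prime, other than $\mm$, of any of the modules $D^k(R/I)$;

\smallskip
{\bf 2}. $X_n$ is regular on $R/I$ and on $R/\Gin(I)$;

\smallskip
{\bf 3}. $\Gin(I')=\Gin(I)'$.
\end{lemma}

\begin{proof}
Choose $g\in U$ such that $g^{-1}(X_n)$ avoids the finitely many primes, other than $\mm$, associated to $R/I$ or to some $D^k(R/I)$; this is a non-empty open condition on $g$. Replace $I$ by $gI$ and $U$ by $Ug^{-1}$, which contains the identity. Then Part 1 holds and $I:X_n=I$, whence $\Gin(I):X_n=\ini(I:X_n)=\Gin(I)$. Finally, let $\GL_{n-1}(K)$ act on $R=R'[X_n]$ fixing $X_n$. For $g$ in its non-empty open subset $U\cap\GL_{n-1}(K)$ we have $\ini(g(I'))=\ini(gI)'=\Gin(I)'$.
\end{proof}

For any $I$, the ideal $\Gin(I\sat)$ is saturated by Part 2 and agrees with $\Gin(I)$ in large degrees. Thus
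\begin{equation}\label{ginsat}
\Gin(I\sat)=\Gin(I)\sat.
\end{equation}

\subsection{Adjoining a variable}
Let $J$ be a monomial ideal such that $X_n$ is regular on $R/J$. Then $R/J=R'/J'\otimes_KK[X_n]$, and the \v Cech complex of $R/J$ is the tensor product of those of the two factors. Therefore $H^k_\mm(R/J)\cong H^{k-1}_\mm(R'/J')\otimes_K X_n^{-1}K[X_n^{-1}]$ and, cf. \cite[Lemma 1.5]{CaSb},
\begin{equation}\label{sums}
\dim_K J_j=\sum_{m\leq j}\dim_K J'_m,\qquad h^k(R/J)_j=\sum_{m>j}h^{k-1}(R'/J')_m\quad (k\geq1).
\end{equation}

\section{A counterexample}

The ideal below defines two skew lines when $i=2$, and a cone over them when $i>2$.

\begin{proposition}\label{skew}
Let $i\geq2$, $n=i+2$ and $I=(X_1,X_2)\cap(X_3,X_4)$. Then $h^i(R/\Gin(I))=h^i(R/I\lex)$, but
$$h^i(R/I)_{1-i}=0\qquad\text{and}\qquad h^i(R/I\lex)_{1-i}=1.$$
Moreover, $\depth R/I=i-1$.
\end{proposition}

\begin{proof}
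Let $P=K[X_3,\dots,X_n]$. It has $i$ variables, so $h^i(P)_{-i}=1$ and $h^i(P)_j=0$ for $j>-i$. In the exact sequence
$$0\lra R/I\lra R/(X_1,X_2)\oplus R/(X_3,X_4)\lra R/(X_1,\dots,X_4)\lra0$$
the last term is a polynomial ring in $i-2$ variables. Hence $R/I$ has dimension $i$, multiplicity $2$ and depth $i-1$, and $h^i(R/I)=2h^i(P)$ vanishes in degree $1-i$.

Let $J$ be either $\Gin(I)$ or $I\lex$. It is Borel-fixed, so its associated primes have the form $(X_1,\dots,X_r)$, see \cite[Thm. 15.20 and Cor. 15.25]{Ei}. As $\dim R/J=i$, its only minimal prime is $(X_1,X_2)$. The corresponding primary component $Q$ is generated by monomials in $X_1,X_2$, and $\dim Q/J<i$. It follows that $H^i_\mm(R/J)\cong H^i_\mm(R/Q)$ and that $R/Q$ has multiplicity $2$, so $Q$ is $(X_1,X_2^2)$ or $(X_1^2,X_2)$. Either way $R/Q\cong P\oplus P(-1)$ as a $P$-module, and
$$h^i(R/J)_j=h^i(P)_j+h^i(P)_{j-1}\quad\text{for all }j.$$
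This function is the same for both choices of $J$, and its value at $j=1-i$ is $1$.
\end{proof}

\begin{remark}\label{gap}
The proof of \eqref{claim} in \cite{SbSt} uses Lemma 3.2.2 of that paper: if $x$ is $M$-regular and $M/xM$ is $(i-1)$-partially sequentially Cohen-Macaulay, then $M$ is $i$-partially sequentially Cohen-Macaulay. This is the step that fails. For $i=2$ the ring $M=R/I$ above is unmixed and not Cohen-Macaulay, while $M/xM$ has dimension one and is therefore sequentially Cohen-Macaulay. The failure of this kind of lifting is discussed in \cite[Sections 1 and 3]{CDSS}. Proposition \ref{skew} shows that no repair of the lemma can restore \eqref{claim} for $k=i\geq2$, nor the implication (i) $\Rightarrow$ (ii) of \cite[Cor. 4.6]{SbSt}.
\end{remark}

\section{Critical ideals}

The ideals with the Hilbert function of a saturated lex-ideal are among those called {\it critical} by S. Murai and T. Hibi. Following Gotzmann, they describe critical ideals by alternately removing a common factor and a linear form \cite[Thm. 1.1]{MuHi}. We borrow this recursion, but we do not need their theorem.

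\begin{proposition}\label{critical}
Let $I$ have the same Hilbert function as a saturated lex-ideal $L$. Then, for all $k$, $h^k(R/I)=h^k(R/L)$ and $\depth D^k(R/I)\geq k$.
\end{proposition}

\begin{proof}
We use induction on $n$. If $L$ is $0$ or $R$, which is always so when $n=1$, then $I=L$ and the claim is clear. Otherwise write $I=fJ$ and $L=uN$, where the form $f$ and the monomial $u$ are the greatest common divisors of $I$ and of $L$. Then $R/J$ and $R/N$ have dimension at most $n-2$. With $a=\deg f$, the exact sequence
$$0\lra (R/J)(-a)\overset{f}{\lra} R/I\lra R/(f)\lra0$$
shows that $a$ is the value of $(1-t)^{n-1}\Hilb(R/I;t)$ at $t=1$, where $\Hilb$ is the Hilbert series. Since $H^k_\mm(R/(f))=0$ for $k\neq n-1$ and $H^k_\mm(R/J)=0$ for $k\geq n-1$, it also gives
\begin{equation}\label{layers}
D^{n-1}(R/I)\cong (R/(f))(a-n),\qquad D^k(R/I)\cong D^k(R/J)(a)\quad\text{for }k\neq n-1.
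\end{equation}
The same applies to $L=uN$. In particular $\deg u=a$, so $J$ and $N$ have the same Hilbert function, and by \eqref{layers} it suffices to prove the proposition for $J$ and $N$.

Now $N=L:u$ is a saturated lex-ideal which contains a monomial, of some degree $d\geq1$, not divisible by $X_1$. Hence $X_1\mm^{d-1}\subseteq N$, and so $X_1\in N$. Then $J$ also contains a non-zero linear form, which we may take to be $X_1$ after applying a change of coordinates to $J$. The inductive hypothesis for $J/(X_1)$ and the saturated lex-ideal $N/(X_1)$ of $K[X_2,\dots,X_n]$ completes the proof.
\end{proof}

\section{The rigidity property}

To lift information from a hyperplane section we use the following form of Sally's descent. G. Caviglia and A. De Stefani apply it to the same Ext modules in \cite[Section 2]{CaDS}.

\begin{lemma}\label{sally}
Let $D$ be a finitely generated graded module and $x$ a linear form lying in no associated prime of $D$ other than $\mm$. If $\depth D/xD>0$, then $x$ is regular on $D$.
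\end{lemma}

\begin{proof}
Let $T=H^0_\mm(D)$. Since $x$ is regular on $D/T$, we have $T\cap xD=xT$. Since $\depth D/xD>0$, we have $T\subseteq xD$. Thus $T=xT$, and $T=0$ by Nakayama's Lemma.
\end{proof}

In the next statement we fix only the Hilbert polynomial, so that we may saturate at each step.

\begin{proposition}\label{induction}
Let $I$ have the same Hilbert polynomial as a lex-ideal $L$, and suppose that $h^i(R/\Gin(I))=h^i(R/L)$ for some $i\geq1$. Then:

\smallskip
{\bf 1}. $\depth D^k(R/I)>0$ for all $k\geq i$;

\smallskip
{\bf 2}. $h^k(R/I)=h^k(R/L)$ for all $k>i$, and also for $k=i$ if $\depth R/I\sat\geq i$.
\end{proposition}

\begin{proof}
We use induction on $i$. By \eqref{ginsat} we may assume that $I$ and $L$ are saturated. If $n=1$, then $I=L$ is $0$ or $R$ and the claim is clear, so let $n\geq2$. Choose coordinates for $I$ as in Lemma \ref{generic} and set $G=\Gin(I)$, so that $G'=\Gin(I')$. Formulas \eqref{sums} apply to both $G$ and $L$. Taking first differences, we see that $G'$, and hence $I'$, has the same Hilbert polynomial as $L'$, and that
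\begin{equation}\label{down}
h^{i-1}(R'/G')=h^{i-1}(R'/L').
\end{equation}

Suppose that $i=1$. By \eqref{down} and \eqref{macaulay}, for all $m$,
$$\dim_K L'_m-\dim_K G'_m=\dim_K ((L')\sat)_m-\dim_K ((G')\sat)_m\geq0.$$
The sum of these non-negative numbers over $m\leq j$ is $\dim_K L_j-\dim_K G_j$, which is zero for $j\gg0$. So they all vanish, and $L$, $G$ and $I$ have the same Hilbert function. Proposition \ref{critical} now gives both claims.

Suppose that $i\geq2$. By \eqref{down}, the inductive hypothesis applies to $I'$, $L'$ and $i-1$. Write $D^k=D^k(R/I)$. Since $X_n$ is regular on $R/I$, with quotient $R'/I'$, the dual of the long exact sequence in local cohomology reads
\begin{equation}\label{les}
D^k\xrightarrow{X_n}D^k(1)\lra D^{k-1}(R'/I')\lra D^{k-1}\xrightarrow{X_n}D^{k-1}(1).
\end{equation}
Thus $(D^k/X_nD^k)(1)$ is a submodule of $D^{k-1}(R'/I')$, and for $k\geq i$ it has positive depth by induction. By Lemma \ref{sally}, $X_n$ is regular on $D^k$ for all $k\geq i$. This proves Part 1.

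If $k>i$, the first and the last map of \eqref{les} are therefore injective, and so $h^k(R/I)_{m-1}-h^k(R/I)_m=h^{k-1}(R'/I')_m$. Summing over $m>j$ and using induction and \eqref{sums}, we obtain
$$h^k(R/I)_j=\sum_{m>j}h^{k-1}(R'/I')_m=\sum_{m>j}h^{k-1}(R'/L')_m=h^k(R/L)_j.$$
If $\depth R/I\geq i$, the same computation is valid for $k=i$, because then $D^{i-1}=0$ and $I'$ is saturated with $\depth R'/I'\geq i-1$.
\end{proof}

The corrected form of \eqref{claim} follows at once.

\begin{theorem}\label{main}
Suppose that $h^i(R/\Gin(I))=h^i(R/I\lex)$ for a homogeneous ideal $I$ and an integer $i\geq0$. Then
$$h^k(R/I)=h^k(R/I\lex)\quad\text{for all }k>i.$$
The equality also holds for $k=i$ if $i\leq\depth R/I\sat$, and in particular whenever $i\leq1$.
\end{theorem}

\begin{proof}
For $i\geq1$, take $L=I\lex$ in Proposition \ref{induction}. For $i=0$, the hypothesis says that $\Gin(I)\sat$ and $(I\lex)\sat$ have the same Hilbert function. By \eqref{ginsat}, so do $I\sat$ and $(I\lex)\sat$. This is the claim for $k=0$, and Proposition \ref{critical}, applied to these two ideals, gives it for $k\geq1$.
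\end{proof}

\begin{corollary}\label{rigid}
For a homogeneous ideal $I$ and an integer $i\geq0$, the following are equivalent:

\smallskip
{\bf (i)} $h^i(R/I)=h^i(R/I\lex)$;

\smallskip
{\bf (ii)} $h^k(R/I)=h^k(R/I\lex)$ for all $k\geq i$.
\end{corollary}

\begin{proof}
Assume (i). By \eqref{bounds} the hypothesis of Theorem \ref{main} holds, which gives (ii) for $k>i$. The case $k=i$ is (i) itself. The converse is trivial.
\end{proof}

\begin{remark}
{\bf (a)} By Proposition \ref{skew}, for no $i\geq2$ can the condition $i\leq\depth R/I\sat$ in Theorem \ref{main} be dropped, or even relaxed by one.

{\bf (b)} Sbarra's inequalities \eqref{bounds} were used only in the corollary, and they too follow from the formulas above. For $k=0$ they are given by \eqref{ginsat} and \eqref{macaulay}. For $k\geq1$, let $L$ be any lex-ideal with the Hilbert polynomial of $I$; saturate and choose coordinates as in the proof of Proposition \ref{induction}. By \eqref{les}, $h^k(R/I)_j\leq\sum_{m>j}h^{k-1}(R'/I')_m$, so $h^k(R/I)\leq h^k(R/G)$ by \eqref{sums} and induction on $k$. Next, the numbers $\dim_K L'_m-\dim_K G'_m$ add up to zero, so \eqref{sums} gives
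$$h^1(R/L)_j-h^1(R/G)_j=(\dim_K L_j-\dim_K G_j)+\sum_{m>j}\big(\dim_K((L')\sat)_m-\dim_K((G')\sat)_m\big),$$
which is non-negative by \eqref{macaulay}. Then $h^k(R/G)\leq h^k(R/L)$ for all $k\geq1$, again by \eqref{sums} and induction on $k$.
\end{remark}

\end{document}
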